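# Weyl's Expansion Theorem for Singular Two-Parameter Sturm–Liouville Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every right definite system of two Sturm–Liouville equations with two spectral parameters has an orthogonal spectral measure. That is, the transformation built from products of solutions is unitary, and not only isometric. All endpoints may be singular and the potentials may be distributions. We assume neither uniform definiteness nor any semiboundedness, discreteness, or limit-point condition.

In particular, the two operators produced by separation of variables always have strongly commuting self-adjoint extensions. An example shows that one of them can have infinite deficiency indices even though both equations are in the limit-point case.

**Contents.** 1. Introduction. 2. Two-Parameter Sturm–Liouville Systems. 3. Uniformly Definite Approximations. 4. A Limiting Absorption Principle. 5. The Joint Dilation and Its Splitting. 6. Self-Adjoint Realizations. 7. The Spectral Transformation. 8. Liouville Surfaces and an Example.

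## 1. Introduction

The aim of this paper is to extend Weyl's expansion theorem [We10] to systems

$$\tau_j y_j=(\lambda_1w_{j,1}+\lambda_2w_{j,2})\,y_j\quad\text{on }I_j\subseteq\mathbb R,\qquad j=1,2,\tag{1.1}$$

of two equations linked only through the spectral parameters. Here

$$\tau_jy=-\big(y^{[1]}\big)'+s_jy^{[1]}+q_jy,\qquad y^{[1]}=p_j(y'+s_jy),\tag{1.2}$$

and the weights obey the right definiteness condition

$$\delta(x_1,x_2)=w_{1,1}(x_1)w_{2,2}(x_2)-w_{1,2}(x_1)w_{2,1}(x_2)>0.\tag{1.3}$$

The quasi-derivative $y^{[1]}$ accommodates distributional potentials, as in Savchuk and Shkalikov [SS99] and Eckhardt, Gesztesy, Nichols, and Teschl [EGNT13]. The question we answer arises already for smooth coefficients with $p_j=1$ and $s_j=0$.

For a single equation, Weyl's theorem makes two assertions. There is a measure $\rho$ for which the eigenfunction transformation satisfies Parseval's identity, and $\rho$ can be chosen so that the transformation maps onto $L^2(d\rho)$. Such a measure is called *orthogonal*. It is the second assertion that makes the expansion the spectral representation of a self-adjoint operator.

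The extension of this theory to several parameters belongs to the program set out by Atkinson [At68]. Regular problems are well understood; see Faierman [Fa69] and the monographs [AM11], [Vo88]. For singular problems, Parseval's identity was proved by Browne [Br72] and, for equations of higher order, by Isaev [Is88]. Limit-point and limit-circle classifications were studied by Sleeman [Sl73] and Mirzoev [Mi07].

Unitary expansions are known under additional hypotheses. The abstract theory of Browne [Br77], Källström and Sleeman [KS77], and Volkmer [Vo82] (see also Berezanskii and Konstantinov [BK92]) requires *uniform* definiteness. For (1.1) this means

$$\delta\ge c\,(|w_{1,1}|+|w_{1,2}|)(|w_{2,1}|+|w_{2,2}|)\quad\text{on }I_1\times I_2\tag{1.4}$$

for some $c>0$. The earlier two-parameter theory of Cordes [Co54] (see also [MP88]) works with the eigencurves of one of the equations, and hence with discrete spectrum.

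To our knowledge, it has remained open whether (1.3) alone guarantees an orthogonal spectral measure. The difficulty is that one needs *commuting* self-adjoint extensions of two symmetric partial differential operators. In general such extensions need not exist, as shown by Nelson [Ne59] and Fuglede [Fu74]. When (1.4) fails and both equations have continuous spectrum, a boundary condition may be needed at a corner of $I_1\times I_2$, although neither equation admits one at the corresponding endpoint.

Our principal result, Theorem 7.2, answers the question affirmatively: *every right definite two-parameter system has an orthogonal spectral measure.* The proof approximates (1.1) by uniformly definite systems. Their limit is a commuting self-adjoint pair in a space larger than $L^2(\delta\,dx)$. We show that the excess space consists of two orthogonal parts, each of which reduces one member of the pair. This splits the problem into two pieces in each of which one operator is already self-adjoint.

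Section 2 fixes the hypotheses and derives a normal form. The approximating systems are introduced in Section 3, and Section 4 proves norm convergence of their resolvents on a dense set of vectors. Section 5 contains the splitting theorem. Commuting realizations are constructed in Section 6 and diagonalized in Section 7. Section 8 gives an application and an example.

As for notation, scalar products are linear in the first entry, and $\odot$ denotes the algebraic tensor product. An operator in one factor of a tensor product is identified with its natural extension to the product. An operator is *real* if it commutes with complex conjugation. Two self-adjoint operators *commute* if their spectral projections do.

## 2. Two-Parameter Sturm–Liouville Systems

The following assumptions are in force throughout.

**Hypothesis 2.1.** For $j=1,2$, the interval $I_j$ is either open or contains its left endpoint only. The functions $p_j,q_j,s_j,w_{j,1},w_{j,2}$ are real-valued and measurable, $p_j\neq0$ a.e., and $1/p_j,q_j,s_j,w_{j,1},w_{j,2}\in L^1_{\rm loc}(I_j)$. Moreover, $r_j=|w_{j,1}|+|w_{j,2}|>0$ a.e., and

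$$\omega=\delta/(r_1r_2)$$

has a positive essential infimum on each compact subset of $I_1\times I_2$.

For continuous weights, the conditions on $r_j$ and $\omega$ simply say that (1.3) holds everywhere.

Each equation in (1.1) is a first-order system for $(y,y^{[1]})$ with locally integrable coefficients. Initial value problems are therefore uniquely solvable, and the solutions are entire in the parameters, locally uniformly in $x_j$.

If $I_j$ contains its left endpoint $c_j$, we impose a boundary condition

$$y(c_j)\cos\theta_j-y^{[1]}(c_j)\sin\theta_j=0,\qquad\theta_j\in[0,\pi).\tag{2.1}$$

In this case $n_j=1$, and $\phi_{j,1}(\cdot,\lambda)$ is the solution of the $j$th equation with Cauchy data $(\sin\theta_j,\cos\theta_j)$ at $c_j$. If $I_j$ is open, we fix $c_j\in I_j$, put $n_j=2$, and let $\phi_{j,1},\phi_{j,2}$ have Cauchy data $(1,0)$, $(0,1)$ at $c_j$. The $n=n_1n_2$ products $\phi_{1,\alpha}(x_1,\lambda)\phi_{2,\beta}(x_2,\lambda)$ are denoted by $\Phi_m(x,\lambda)$.

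We work in the spaces

$$H_j=L^2(I_j;r_jdx_j),\qquad H=H_1\otimes H_2,\qquad\mathcal H=L^2(I_1\times I_2;\delta\,dx).$$

The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $H_j$ or $H$, and $\langle\cdot,\cdot\rangle$ refers to $\mathcal H$. Since $0<\omega\le1$, the space $H$ is densely and continuously embedded in $\mathcal H$. For compactly supported $f\in\mathcal H$ set

$$\hat f_m(\lambda)=\int_{I_1\times I_2}f(x)\Phi_m(x,\lambda)\,\delta(x)\,dx,\qquad\lambda\in\mathbb R^2.\tag{2.2}$$

**Definition 2.2.** A nonnegative $n\times n$ matrix measure $\rho$ on the bounded Borel subsets of $\mathbb R^2$ is a *spectral measure* if $f\mapsto\hat f$ extends to an isometry $\mathcal F:\mathcal H\to L^2(\mathbb R^2;d\rho)$. It is *orthogonal* if $\mathcal F$ is onto.

Let $\mathcal D_j$ be the set of functions $f$ with compact support in $I_j$ such that $f,f^{[1]}\in AC_{\rm loc}(I_j)$ and $r_j^{-1}\tau_jf\in H_j$, and which satisfy (2.1) if it is imposed. We use the following one-dimensional facts from [EGNT13, Sects. 2, 3, 5, 6]. The second follows from the description of the adjoint of the minimal operator, applied on compact subintervals, and the Lagrange identity.

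**Lemma 2.3.** *Assume Hypothesis 2.1.*

*(i) $\mathcal D_j$ is dense in $H_j$, and $r_j^{-1}\tau_j|_{\mathcal D_j}$ has a real self-adjoint extension $T_j$. If $y\in\operatorname{dom}T_j$, then $y,y^{[1]}\in AC_{\rm loc}(I_j)$ and $T_jy=r_j^{-1}\tau_jy$.*

*(ii) Suppose $y,g\in L^2_{\rm loc}(I_j;r_jdx_j)$ and $\int y\,\tau_jf\,dx_j=\int gf\,r_jdx_j$ for all $f\in\mathcal D_j$. Then $y,y^{[1]}\in AC_{\rm loc}(I_j)$, $\tau_jy=r_jg$, and (2.1) holds if it is imposed.*

Solving (1.1) for the parameters leads to the minimal operators

$$\Gamma_1^0=\delta^{-1}(w_{2,2}\tau_1-w_{1,2}\tau_2),\qquad\Gamma_2^0=\delta^{-1}(w_{1,1}\tau_2-w_{2,1}\tau_1)\tag{2.3}$$

on the dense subspace $\mathcal D=\mathcal D_1\odot\mathcal D_2$ of $\mathcal H$.

We also need a weak form of the individual equations. For $f\in\mathcal D_1$ and compactly supported $h\in H_2$, put

$$g_0=\delta^{-1}(\tau_1f)\otimes(r_2h),\qquad g_k=\delta^{-1}(w_{1,k}f)\otimes(r_2h),\quad k=1,2.\tag{2.4}$$

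These functions lie in $H$. We call $(g_0,g_1,g_2)$ a *test triple*, and use the same name for the triples formed from the second equation with the two variables exchanged.

**Definition 2.4.** A *realization* of (1.1) is a pair $\Gamma=(\Gamma_1,\Gamma_2)$ of commuting self-adjoint operators in $\mathcal H$ such that

$$\langle u,g_0\rangle=\langle\Gamma_1u,g_1\rangle+\langle\Gamma_2u,g_2\rangle\tag{2.5}$$

for all $u\in\operatorname{dom}\Gamma_1\cap\operatorname{dom}\Gamma_2$ and all test triples.

**Lemma 2.5.** *Every realization satisfies $\Gamma_k\supseteq\Gamma_k^0$, $k=1,2$.*

*Proof.* Let $f=f_1\otimes f_2\in\mathcal D$. Take the triple of the first equation built from $f_1$ and $w_{2,2}f_2/r_2$, and subtract the triple of the second built from $f_2$ and $w_{1,2}f_1/r_1$. The result is $(\Gamma_1^0f,f,0)$. Since the joint domain is a core for $\Gamma_1$, (2.5) gives $\Gamma_1f=\Gamma_1^0f$. The case $k=2$ is the same. ∎

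A real linear change of $(\lambda_1,\lambda_2)$ with positive determinant changes $r_j$ by bounded factors and $\delta$ by a constant. By the joint functional calculus it maps realizations to realizations. The same holds for the simultaneous interchange of the equations and of the parameters. The normalization in (ii) below is that of Cordes [Co54].

**Lemma 2.6.** *Assume Hypothesis 2.1. After such changes, one of the following holds.*

*(i) $w_{2,1}=0$ and $w_{1,1},w_{2,2}>0$ a.e.*

*(ii) $w_{j,1}=a_jr_j$ and $w_{j,2}=\sigma_jb_jr_j$, where $\sigma_j=(-1)^j$, $a_j,b_j\ge0$, $a_j+b_j=1$, and none of $a_1,a_2,b_1,b_2$ vanishes almost everywhere.*

*Proof.* Let $K_j\subseteq\mathbb R^2$ be the closed convex cone generated by the essential range of $(w_{j,1},w_{j,2})/r_j$. Then $\det(u,v)\ge0$ for all $u\in K_1$, $v\in K_2$.

If one of the cones lies in a line, we may arrange that $w_{2,1}=0$. Then $w_{1,1}$ and $w_{2,2}$ have the same constant sign, and replacing $\lambda$ by $-\lambda$ if necessary gives (i).

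Otherwise both cones have interior points. Then $K_1$ contains no line, because $K_2$ would lie in that line. Hence $K_1$ is a sector of opening less than $\pi$, and we may map it onto the fourth quadrant. The determinant condition then places $K_2$ in the first quadrant, which gives (ii). ∎

In Sections 3–5 we assume case (ii). There $\omega=a_1b_2+b_1a_2$.

## 3. Uniformly Definite Approximations

For $0<\varepsilon<1$ put $a_j^\varepsilon=a_j+\varepsilon b_j$ and $b_j^\varepsilon=b_j+\varepsilon a_j$. These functions are at least $\varepsilon$, and

$$\omega_\varepsilon:=a_1^\varepsilon b_2^\varepsilon+b_1^\varepsilon a_2^\varepsilon=(1+\varepsilon^2)\omega+2\varepsilon a_1a_2+2\varepsilon b_1b_2.\tag{3.1}$$

Let $\mathcal H_\varepsilon$ be $H$ with the equivalent scalar product $\langle u,v\rangle_\varepsilon=(\omega_\varepsilon u,v)$. Then $\|u\|_{\mathcal H}\le\|u\|_\varepsilon\le2\|u\|$.

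The next lemma is a case of the uniformly definite theory [Br77], [KS77], [Vo82]. We include a short proof.

**Lemma 3.1.** *The operators*

$$\omega_\varepsilon^{-1}(b_2^\varepsilon T_1+b_1^\varepsilon T_2),\qquad\omega_\varepsilon^{-1}(a_1^\varepsilon T_2-a_2^\varepsilon T_1)$$

*on $\operatorname{dom}T_1\odot\operatorname{dom}T_2$ are essentially self-adjoint in $\mathcal H_\varepsilon$. Their closures $\Gamma_1^\varepsilon,\Gamma_2^\varepsilon$ are real and commute. Every $u\in\operatorname{dom}\Gamma_1^\varepsilon\cap\operatorname{dom}\Gamma_2^\varepsilon$ lies in $\operatorname{dom}T_j$, and*

$$T_ju=a_j^\varepsilon\Gamma_1^\varepsilon u+\sigma_jb_j^\varepsilon\Gamma_2^\varepsilon u,\qquad j=1,2.\tag{3.2}$$

*Proof.* We omit the index $\varepsilon$. With $\tilde T_j=b_j^{-1/2}T_jb_j^{-1/2}$,

$$b_2T_1+b_1T_2=(b_1b_2)^{1/2}(\tilde T_1+\tilde T_2)(b_1b_2)^{1/2}.$$

The sum $\tilde T_1+\tilde T_2$ is essentially self-adjoint on the algebraic tensor product of the domains, and the outer factors are boundedly invertible. This proves the claim for $\Gamma_1$. The operator $\Gamma_2$ is treated likewise, and both are clearly real.

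If $T_1,T_2$ are bounded, (3.2) is Cramer's rule, and

$$\omega[\Gamma_1,\Gamma_2]=T_1(a_2\Gamma_1+b_2\Gamma_2)-T_2(a_1\Gamma_1-b_1\Gamma_2)=T_1T_2-T_2T_1=0.$$

In general, replace $T_j$ by $T_j^{(N)}=T_j\chi_{[-N,N]}(T_j)$. The resulting operators $\Gamma_k^{(N)}$ converge to $\Gamma_k$ on a core, hence in the strong resolvent sense. Thus $\Gamma_1$ and $\Gamma_2$ commute.

Let $u=(\Gamma_1+i)^{-1}(\Gamma_2+i)^{-1}g$, and define $u_N$ in the same way from $\Gamma^{(N)}$. Then $u_N\to u$ and $\Gamma_k^{(N)}u_N\to\Gamma_ku$. Hence $T_j^{(N)}u_N$ converges to the right side of (3.2). Testing against $\operatorname{dom}T_j$ proves (3.2) for $u$. Such vectors are dense in the joint domain in the joint graph norm, and $T_j$ is closed. ∎

Since $\omega$ is bounded below on compact sets,

$$\Gamma_k^\varepsilon f\to\Gamma_k^0f\quad\text{in }H\text{ as }\varepsilon\downarrow0,\qquad f\in\mathcal D.\tag{3.3}$$

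## 4. A Limiting Absorption Principle

We now show that the resolvents of $\Gamma_k^\varepsilon$, applied to vectors in $\mathcal D$, converge in the norm of $\mathcal H$. The proof regards the two equations as scattering systems joined in a feedback loop, in the manner of Redheffer [Re60].

Fix $j$ and omit it from the notation. Put $A=a^{1/2}$ and $B=b^{1/2}$. For $\operatorname{Im}\zeta>0$ the operator

$$G(\zeta)=(T+ia+\zeta b)^{-1}$$

is bounded and analytic in $\zeta$, because $a+b\operatorname{Im}\zeta\ge\min(1,\operatorname{Im}\zeta)$. If $y=G(\zeta)h$, then

$$\operatorname{Im}(h,y)=\|Ay\|^2+\operatorname{Im}\zeta\,\|By\|^2.\tag{4.1}$$

Consequently $\|AG(\zeta)A\|\le1$ and $\|BG(\zeta)B\|\le1/\operatorname{Im}\zeta$. For $\eta\ge0$ define

$$N=G(i+i\eta),\qquad O=ANB,\qquad C=2iBNA,\qquad D=2iBNB-I.\tag{4.2}$$

**Lemma 4.1.** *For all $h$,*

$$\|Dh\|^2+4\|Oh\|^2\le\|h\|^2,\qquad\|D^*h\|^2+\|C^*h\|^2\le\|h\|^2.\tag{4.3}$$

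*For $|\xi|<1$ and $\zeta(\xi)=i(1-\xi)/(1+\xi)$,*

$$O(I-\xi D)^{-1}=(1+\xi)^{-1}AG(\zeta(\xi)+i\eta)B,\tag{4.4}$$

$$ANA+\xi O(I-\xi D)^{-1}C=AG(\zeta(\xi)+i\eta)A.\tag{4.5}$$

*Proof.* With $y=NBh$, (4.1) gives $\|Dh\|^2=\|h\|^2-4\|Ay\|^2-4\eta\|By\|^2$. The second inequality in (4.3) follows by complex conjugation, since the conjugate of $N$ is $N^*$.

Put $\kappa=2i\xi/(1+\xi)=i-\zeta(\xi)$ and $G=G(\zeta(\xi)+i\eta)$. Then $G=N+\kappa GbN$ and $I-\xi D=(1+\xi)(I-\kappa BNB)$. Hence $GB(I-\xi D)=(1+\xi)NB$, which gives (4.4). Substituting (4.4) into the left side of (4.5) gives $A(N+\kappa GbN)A$. ∎

Summing (4.3) along the powers of $D$ and $D^*$ shows that the maps

$$\mathcal Oh=(OD^mh)_{m\ge0},\qquad\mathcal R(h_m)_{m\ge0}=\sum_{m\ge0}D^mCh_m\tag{4.6}$$

are contractions from $H_j$ to $\ell^2(H_j)$ and from $\ell^2(H_j)$ to $H_j$, respectively.

**Lemma 4.2.** *For $\eta=0$, the restriction of $D$ to its reducing subspace $\overline{\operatorname{ran}B}$ is completely nonunitary.*

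*Proof.* Let $h\in\overline{\operatorname{ran}B}$ satisfy $\|D^mh\|=\|D^{*m}h\|=\|h\|$ for all $m$. We must show that $h=0$.

By (4.3), $OD^mh=0$ for all $m$. By (4.4), the function $y=G(\zeta)Bh$ therefore vanishes a.e. on the set $\{a>0\}$, which has positive measure. Then $y'$, and hence $y^{[1]}$, also vanishes a.e. on that set.

Choose a point $c$ all of whose neighborhoods meet $\{a>0\}$ in positive measure. Both $y$ and $y^{[1]}$ are continuous, so $y$ equals the solution $Y(\zeta)$ of

$$\tau Y+\zeta brY=rBh,\qquad Y(c)=Y^{[1]}(c)=0.$$

This solution is entire in $\zeta$. We have shown that $AY(\zeta)=0$ and $\|BY(\zeta)\|\le\|h\|/|\operatorname{Im}\zeta|$ for $\operatorname{Im}\zeta>0$. The same argument applied to $\bar h$ proves both statements for $\operatorname{Im}\zeta<0$.

For compactly supported $g\in H_j$, the entire function $e(\zeta)=(BY(\zeta),g)$ thus satisfies $|e(\zeta)|\le M/|\operatorname{Im}\zeta|$ for some $M$. On the circle $|\zeta|=R$ this gives $|(\zeta^2-R^2)e(\zeta)|\le2RM$. The maximum principle and $R\to\infty$ yield $e=0$. Hence $Y(\zeta)=0$, so $Bh=0$ and $h=0$. ∎

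We shall use three standard facts. The minimal unitary dilation of a completely nonunitary contraction has absolutely continuous spectral measure [SF10, Theorem II.6.4]. A bounded analytic operator function on a half-plane, acting in a separable Hilbert space, has strong nontangential limits a.e. [SF10, Sect. V.2]. The vertical translates of a Hilbert space valued function in $H^2(\mathbb C_+)$ converge to it in norm.

**Theorem 4.3.** *Let $f\in\mathcal D$, $k\in\{1,2\}$, and $z\in i\mathbb R\setminus\{0\}$. Then $(\Gamma_k^\varepsilon-z)^{-1}f$ converges in the norm of $\mathcal H$ as $\varepsilon\downarrow0$.*

*Proof.* Complex conjugation and a common rescaling of $\tau_1,\tau_2$ reduce the claim to $z=-i$. Exchanging $a_j$ with $b_j$ and replacing $\tau_1$ by $-\tau_1$ exchanges $\Gamma_1^\varepsilon$ with $\Gamma_2^\varepsilon$. So we may take $k=1$.

*Step 1: The equations.* Put $u=(\Gamma_1^\varepsilon+i)^{-1}f$ and $v=\Gamma_2^\varepsilon u=(\Gamma_1^\varepsilon+i)^{-1}\Gamma_2^\varepsilon f$. By (3.3), $v$ is bounded in $\mathcal H$ as $\varepsilon\downarrow0$. Since $\Gamma_1^\varepsilon u=f-iu$, equation (3.2) reads

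$$(T_j+ia_j+i\varepsilon b_j)u=a_j(f+\varepsilon\sigma_jv)+b_j(\sigma_jv+\varepsilon f).$$

The functions $g=2b_1b_2f/\omega$ and $\psi=(a_1b_2-b_1a_2)f/\omega$ lie in $H$ and satisfy $b_jf=a_jg+\sigma_jb_j\psi$. Therefore

$$(T_j+ia_j+i\varepsilon b_j)u=a_jf_j+\sigma_jb_j(v+\varepsilon\psi),\qquad j=1,2,\tag{4.7}$$

where $f_j=f+\varepsilon g+\varepsilon\sigma_jv\to f$ in $\mathcal H$.

We have $\|u\|_{\mathcal H}^2=\|A_1B_2u\|^2+\|B_1A_2u\|^2$. The system (4.7) keeps its form when the indices are exchanged and the sign of $v+\varepsilon\psi$ is reversed. It therefore suffices to prove that $A_1B_2u$ converges in $H$.

With $\tilde v=v+\varepsilon\psi-i\varepsilon u$, (4.7) becomes

$$\begin{aligned}\big(T_1+ia_1+i(1+2\varepsilon)b_1\big)u&=a_1f_1+b_1(iu-\tilde v),\\(T_2+ia_2+ib_2)u&=a_2f_2+b_2(iu+\tilde v).\end{aligned}\tag{4.8}$$

*Step 2: Summing the loop.* Use the operators (4.2) with $\eta=2\varepsilon$ for $j=1$ and with $\eta=0$ for $j=2$. Set

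$$h_1=A_1B_2f_1,\qquad h_2=B_1A_2f_2,\qquad y_j=B_1B_2(iu+\sigma_j\tilde v).$$

Then $h_1$ and $h_2$ converge in $H$ as $\varepsilon\downarrow0$. Equation (4.8) gives

$$B_2u=N_1(A_1h_1+B_1y_1),\qquad B_1u=N_2(A_2h_2+B_2y_2).$$

Since $y_1+y_2=2iB_1B_2u$, it follows that $y_2=C_1h_1+D_1y_1$ and $y_1=C_2h_2+D_2y_2$. Hence

$$(I-D_1D_2)y_1=C_2h_2+D_2C_1h_1,\qquad A_1B_2u=A_1N_1A_1h_1+O_1y_1.$$

By the mean ergodic theorem, $(I-tD_1D_2)^{-1}(I-D_1D_2)y_1\to y_1-y_0$ as $t\uparrow1$, where $D_1D_2y_0=y_0$. This forces $\|D_1y_0\|=\|y_0\|$, so $O_1y_0=0$ by (4.3). We obtain

$$A_1B_2u=\lim_{t\uparrow1}\big(X_{\varepsilon,t}h_1+Y_{\varepsilon,t}h_2\big),\tag{4.9}$$

where

$$X_{\varepsilon,t}=A_1N_1A_1+\sum_{m\ge0}t^{m+1}O_1D_1^mC_1D_2^{m+1},\qquad Y_{\varepsilon,t}=\sum_{m\ge0}t^{m+1}O_1D_1^mD_2^mC_2.$$

*Step 3: Passing to the limit.* The vector $h_1$ lies in $H_1\otimes\overline{\operatorname{ran}B_2}$. By Lemma 4.2, $D_2$ on $\overline{\operatorname{ran}B_2}$ dilates to multiplication by $\xi$ in a direct sum of Lebesgue $L^2$ spaces over subsets of the unit circle. This dilation does not depend on $\varepsilon$.

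By (4.5), $X_{\varepsilon,t}$ on $H_1\otimes\overline{\operatorname{ran}B_2}$ is the compression of multiplication by

$$\Theta(\zeta(t\xi)+2i\varepsilon),\qquad\Theta(\zeta)=A_1G_1(\zeta)A_1.$$

The function $\Theta$ is analytic and contractive in $\mathbb C_+$. By dominated convergence, $X_{\varepsilon,t}$ tends strongly to a contraction $X_\varepsilon$ as $t\uparrow1$. Since $\Theta$ has strong boundary values a.e., $X_\varepsilon$ in turn converges strongly as $\varepsilon\downarrow0$.

By (4.6), $Y_{\varepsilon,t}$ tends strongly, as $t\uparrow1$, to the contraction

$$Y_\varepsilon=(I\otimes\mathcal R_2)(\mathcal O_1\otimes I).$$

Here only $\mathcal O_1$ depends on $\varepsilon$. Identify $\ell^2(H_1)$ with $H^2(\mathbb C_+;H_1)$ by means of generating functions and the map $\zeta(\xi)$. By (4.4), $\mathcal O_1h$ then corresponds, up to a fixed constant, to $F(\cdot+2i\varepsilon)$, where $F(\zeta)=A_1G_1(\zeta)B_1h$. The case $\eta=0$ of (4.6) shows that $F\in H^2(\mathbb C_+;H_1)$. Hence $\mathcal O_1$, and with it $Y_\varepsilon$, converges strongly as $\varepsilon\downarrow0$.

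By (4.9), $A_1B_2u=X_\varepsilon h_1+Y_\varepsilon h_2$ converges in $H$. ∎

## 5. The Joint Dilation and Its Splitting

Fix a sequence $\varepsilon\downarrow0$ and a free ultrafilter on it, and write $\operatorname{Lim}$ for the corresponding limit. Let $\mathfrak H$ be the ultraproduct of the spaces $\mathcal H_\varepsilon$. This is the Hilbert space of sequences $\mathbf u=(u_\varepsilon)$ with $\sup\|u_\varepsilon\|_\varepsilon<\infty$ and scalar product

$$\langle\mathbf u,\mathbf v\rangle=\operatorname{Lim}\langle u_\varepsilon,v_\varepsilon\rangle_\varepsilon,$$

taken modulo null vectors.

By (3.1), the constant sequences define an embedding of $H$ which extends to an isometry of $\mathcal H$ into $\mathfrak H$. We regard $\mathcal H$ as a subspace of $\mathfrak H$ and denote the orthogonal projection onto it by $P$. By (3.1) and the Cauchy–Schwarz inequality,

$$\langle\mathbf u,f\rangle=\operatorname{Lim}\langle u_\varepsilon,f\rangle,\qquad f\in\mathcal H.\tag{5.1}$$

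Thus $P\mathbf u$ is the weak limit of $u_\varepsilon$ in $\mathcal H$ along the ultrafilter.

The formula $\pi(\varphi)\mathbf u=(\varphi(\Gamma^\varepsilon)u_\varepsilon)$ defines a $*$-representation of $C_b(\mathbb R^2)$. Let $\mathcal L$ be the closed span of $\pi(C_0(\mathbb R^2))\mathcal H$. The representation of $C_0(\mathbb R^2)$ on $\mathcal L$ is nondegenerate. Hence $\pi(\varphi)|_{\mathcal L}=\varphi(\widehat\Gamma)$ for a commuting self-adjoint pair $\widehat\Gamma=(\widehat\Gamma_1,\widehat\Gamma_2)$ in $\mathcal L$. This pair is real with respect to termwise conjugation.

Let $\mathcal C\subseteq\mathcal L$ be the space of vectors with compact joint spectral support. It is a core for both operators. Each $\mathbf u\in\mathcal C$ equals $\pi(\varphi)\mathbf u$ for some $\varphi\in C_c(\mathbb R^2)$. It therefore has a representative for which $(\Gamma_k^\varepsilon u_\varepsilon)$ represents $\widehat\Gamma_k\mathbf u$, and we always use such a representative.

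**Lemma 5.1.** *One has $\mathcal H\subseteq\mathcal L$ and $\widehat\Gamma_k\supseteq\Gamma_k^0$. For every $\mathbf u\in\mathcal C$ and every test triple,*

$$\langle\mathbf u,g_0\rangle=\langle\widehat\Gamma_1\mathbf u,g_1\rangle+\langle\widehat\Gamma_2\mathbf u,g_2\rangle.\tag{5.2}$$

*Proof.* Let $f\in\mathcal D$, and let $\varphi\in C_c(\mathbb R^2)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on the unit disk. By (3.3), $\|f-\varphi(\Gamma^\varepsilon/R)f\|_\varepsilon=O(1/R)$ uniformly in $\varepsilon$. Hence $f\in\mathcal L$, and so $\mathcal H\subseteq\mathcal L$. Again by (3.3), $f=(\widehat\Gamma_k+i)^{-1}(\Gamma_k^0+i)f$.

For the triple (2.4), equation (3.2) gives

$$(u_\varepsilon,T_1f\otimes h)=(\Gamma_1^\varepsilon u_\varepsilon,a_1^\varepsilon f\otimes h)-(\Gamma_2^\varepsilon u_\varepsilon,b_1^\varepsilon f\otimes h).$$

Now $(u,g)=\langle u,g/\omega\rangle$ for compactly supported $g$. Hence (5.1) yields (5.2). The second equation is treated in the same way. ∎

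Define nonnegative operators $\Pi_a,\Pi_b$ in $\mathcal L$ by

$$\langle\Pi_a\mathbf u,\mathbf v\rangle=\operatorname{Lim}2\varepsilon(a_1a_2u_\varepsilon,v_\varepsilon),\qquad\langle\Pi_b\mathbf u,\mathbf v\rangle=\operatorname{Lim}2\varepsilon(b_1b_2u_\varepsilon,v_\varepsilon).$$

By (3.1),

$$\|\mathbf u\|_{\mathcal L}^2=\operatorname{Lim}\|u_\varepsilon\|_{\mathcal H}^2+\langle\Pi_a\mathbf u,\mathbf u\rangle+\langle\Pi_b\mathbf u,\mathbf u\rangle.\tag{5.3}$$

Consequently $P+\Pi_a+\Pi_b\le I$ in $\mathcal L$. In particular, $\Pi_a$ and $\Pi_b$ vanish on $\mathcal H$, and the spaces

$$\mathcal H,\qquad\mathcal L_a=\ker(I-\Pi_a),\qquad\mathcal L_b=\ker(I-\Pi_b)$$

are mutually orthogonal.

**Lemma 5.2.** *The operator $\Pi_a$ commutes with $\widehat\Gamma_1$, and $\Pi_b$ commutes with $\widehat\Gamma_2$.*

*Proof.* Let $\mathbf u,\mathbf v\in\mathcal C$. Since $a_2$ commutes with $T_1$,

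$$(a_2T_1u_\varepsilon,v_\varepsilon)=(u_\varepsilon,a_2T_1v_\varepsilon).$$

By (3.2),

$$a_2T_1u_\varepsilon=a_1a_2(\Gamma_1^\varepsilon-\varepsilon\Gamma_2^\varepsilon)u_\varepsilon-b_1a_2(\Gamma_2^\varepsilon-\varepsilon\Gamma_1^\varepsilon)u_\varepsilon,$$

and likewise for $v_\varepsilon$. Insert these expressions and multiply by $2\varepsilon$. Since $b_1a_2\le\omega_\varepsilon$ and $2\varepsilon a_1a_2\le\omega_\varepsilon$, all terms except those containing $a_1a_2\Gamma_1^\varepsilon$ are $O(\varepsilon)$. Hence

$$\langle\Pi_a\widehat\Gamma_1\mathbf u,\mathbf v\rangle=\langle\Pi_a\mathbf u,\widehat\Gamma_1\mathbf v\rangle.$$

As $\mathcal C$ is a core, the first claim follows. For the second, use $b_2T_1$ in place of $a_2T_1$. ∎

The next theorem is the main step of the paper.

**Theorem 5.3.** *One has $\mathcal L=\mathcal H\oplus\mathcal L_a\oplus\mathcal L_b$. Moreover, there is a decomposition $\mathcal H=\mathcal H'\oplus\mathcal H''$ into conjugation invariant subspaces with the following properties.*

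*(i) $\mathcal H'\oplus\mathcal L_a$ and $\mathcal H''\oplus\mathcal L_b$ reduce both $\widehat\Gamma_1$ and $\widehat\Gamma_2$.*

*(ii) $\mathcal H'$ reduces $\widehat\Gamma_1$, and $\mathcal H''$ reduces $\widehat\Gamma_2$.*

*Proof.* Let $f\in\mathcal D$, $z\in i\mathbb R\setminus\{0\}$, and $\mathbf u=(\widehat\Gamma_1-z)^{-1}f$. By Lemma 5.2, $\Pi_a\mathbf u=(\widehat\Gamma_1-z)^{-1}\Pi_af=0$. By Theorem 4.3, the first term on the right of (5.3) equals $\|P\mathbf u\|_{\mathcal L}^2$. Therefore $\mathbf v=(I-P)\mathbf u$ satisfies

$$\|\mathbf v\|_{\mathcal L}^2=\langle\Pi_b\mathbf u,\mathbf u\rangle=\langle\Pi_b\mathbf v,\mathbf v\rangle,$$

so that $\mathbf v\in\mathcal L_b$.

By analyticity, $(\widehat\Gamma_1-z)^{-1}f\in\mathcal H\oplus\mathcal L_b$ for all nonreal $z$. The functions $(\cdot-z)^{-1}$ span a dense subspace of $C_0(\mathbb R)$. Arguing in the same way for $\widehat\Gamma_2$, we obtain

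$$\varphi(\widehat\Gamma_1)\mathcal H\subseteq\mathcal H\oplus\mathcal L_b,\qquad\varphi(\widehat\Gamma_2)\mathcal H\subseteq\mathcal H\oplus\mathcal L_a,\qquad\varphi\in C_0(\mathbb R).$$

By Lemma 5.2, $\mathcal L_a$ reduces $\widehat\Gamma_1$ and $\mathcal L_b$ reduces $\widehat\Gamma_2$. Hence

$$\varphi(\widehat\Gamma_1)\psi(\widehat\Gamma_2)\mathcal H\subseteq\mathcal H\oplus\mathcal L_a\oplus\mathcal L_b,\qquad\varphi,\psi\in C_0(\mathbb R).$$

These vectors span a dense subspace of $\mathcal L$, which proves the first claim.

Let $\mathcal L'$ be the closed span of the spaces $\psi(\widehat\Gamma_2)\mathcal L_a$, $\psi\in C_0(\mathbb R)$. It contains $\mathcal L_a$, reduces both operators, and is conjugation invariant. It is orthogonal to $\mathcal L_b$, because $\mathcal L_b$ reduces $\widehat\Gamma_2$. Thus $\mathcal L'=\mathcal H'\oplus\mathcal L_a$ with $\mathcal H'\subseteq\mathcal H$. Its orthogonal complement is $\mathcal H''\oplus\mathcal L_b$, where $\mathcal H''=\mathcal H\ominus\mathcal H'$. This proves (i). Item (ii) follows from (i) and Lemma 5.2. ∎

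## 6. Self-Adjoint Realizations

The following extension principle goes back to Ismagilov [Is60] and Slinker [Sl78].

**Lemma 6.1.** *Let $M$ be self-adjoint, and let $S$ be closed, densely defined, and symmetric in a separable Hilbert space. Suppose that $e^{itM}S=Se^{itM}$ for all $t\in\mathbb R$, and that both operators commute with a conjugation $J$. Then $S$ has a self-adjoint extension commuting with $M$.*

*Proof.* The deficiency spaces $\mathcal N_\pm=\ker(S^*\mp i)$ reduce $M$, and $J\mathcal N_+=\mathcal N_-$. By the spectral theorem, $\mathcal N_+$ carries a conjugation $J_+$ commuting with $M|_{\mathcal N_+}$. Then $JJ_+:\mathcal N_+\to\mathcal N_-$ is unitary and commutes with $e^{itM}$. The corresponding von Neumann extension of $S$ therefore commutes with $e^{itM}$. ∎

**Theorem 6.2.** *Assume Hypothesis 2.1. Then (1.1) has a realization.*

*Proof.* Suppose first that case (ii) of Lemma 2.6 holds. Let $Q$ be the projection onto $\mathcal H'\oplus\mathcal L_a$. It commutes with $\widehat\Gamma$ and maps $\mathcal H$ onto $\mathcal H'$. Put $\Gamma_1'=\widehat\Gamma_1|_{\mathcal H'}$, and let $S$ be the restriction of $\widehat\Gamma_2$ to

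$$\{u\in\mathcal H'\cap\operatorname{dom}\widehat\Gamma_2:\widehat\Gamma_2u\in\mathcal H'\}.$$

The operator $S$ is closed, symmetric, and real, and it commutes with $e^{it\Gamma_1'}$. Its domain contains $Q\mathcal D$ by Lemma 5.1, and so is dense in $\mathcal H'$. Lemma 6.1 provides a self-adjoint extension $\Gamma_2'$ of $S$ commuting with $\Gamma_1'$.

Let $F=\chi_{[-R,R]}(\widehat\Gamma_1)Q$. This projection maps $\mathcal H$ into $\mathcal H'$ and $\mathcal C$ into itself. Replacing $\mathbf u$ by $F\mathbf u$ in (5.2) gives

$$\langle\widehat\Gamma_2\mathbf u,Fg_2\rangle=\langle\mathbf u,Fg_0-\Gamma_1'Fg_1\rangle,\qquad\mathbf u\in\mathcal C.$$

Hence $Fg_2\in\operatorname{dom}S$ and $Fg_0=\Gamma_1'Fg_1+\Gamma_2'Fg_2$. Pair this identity with $u\in\operatorname{dom}\Gamma_1'\cap\operatorname{dom}\Gamma_2'$ and let $R\to\infty$. This proves (2.5) for such $u$.

The same construction, with the two operators exchanged, applies in $\mathcal H''$. The orthogonal sum of the two pairs is a realization.

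Now suppose that case (i) of Lemma 2.6 holds. Then $\mathcal H=L^2(I_1;w_{1,1}dx_1)\otimes H_2$, and $r_1/w_{1,1}$ is locally bounded. Put $\Gamma_2=I\otimes T_2$, and let $S$ be the closure of the symmetric operator

$$f\otimes h\mapsto w_{1,1}^{-1}\tau_1f\otimes h-w_{1,1}^{-1}w_{1,2}f\otimes T_2h$$

on $\mathcal D_1\odot\operatorname{dom}T_2$. Lemma 6.1 yields a self-adjoint extension $\Gamma_1$ of $S$ commuting with $\Gamma_2$.

For $h\in\operatorname{dom}T_2$, the vectors (2.4) satisfy $g_0=\Gamma_1g_1+\Gamma_2g_2$. Thus (2.5) holds for these $h$, and by continuity for all $h\in H_2$. The test triples of the second equation satisfy $g_1=0$ and $g_0=\Gamma_2g_2$. ∎

## 7. The Spectral Transformation

It remains to show that a realization is diagonalized by the products $\Phi_m$. The argument is a two-variable version of Krein's method of directing functionals. Let $E$ be the joint spectral measure of a realization $\Gamma$, and put $\mathcal H_\Omega=\operatorname{ran}E(\Omega)$ for bounded Borel sets $\Omega\subset\mathbb R^2$.

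**Lemma 7.1.** *There are vectors $e_m(\Omega)\in\mathcal H_\Omega$, $1\le m\le n$, such that $e_m(\Omega')=E(\Omega')e_m(\Omega)$ for $\Omega'\subseteq\Omega$, and*

$$E(\Omega)f=\sum_m\hat f_m(\Gamma)e_m(\Omega)\tag{7.1}$$

*for all compactly supported $f\in\mathcal H$.*

*Proof.* The operators $\Gamma_1,\Gamma_2$ are bounded on $\mathcal H_\Omega$. Put $\Gamma_0=I$. Call a continuous linear map $\Lambda:\mathcal H_\Omega\to L^2_{\rm loc}(I_j;r_jdx_j)$ *$j$-admissible* if

$$\int(\Lambda u)\,\tau_jf\,dx_j=\sum_{k=1}^2\int(\Lambda\Gamma_ku)\,w_{j,k}f\,dx_j,\qquad u\in\mathcal H_\Omega,\ f\in\mathcal D_j.$$

Let $V_ky$ be the solution of $\tau_jY=w_{j,k}y$ with zero Cauchy data at $c_j$. This is a Volterra operator with a continuous kernel with respect to $w_{j,k}dx_j$. By Lemma 2.3(ii), an admissible map satisfies

$$\Lambda u=\sum_{\alpha=1}^{n_j}\ell_\alpha(u)\phi_{j,\alpha}(\cdot,0)+V_1\Lambda\Gamma_1u+V_2\Lambda\Gamma_2u\tag{7.2}$$

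with linear functionals $\ell_\alpha$. Integrate (7.2) against fixed bounded, compactly supported functions biorthogonal to the $\phi_{j,\alpha}(\cdot,0)$. This gives

$$\ell_\alpha(u)=\sum_{k=0}^2\int(\Lambda\Gamma_ku)\,\kappa_{j,\alpha,k}\,r_jdx_j,\tag{7.3}$$

where the functions $\kappa_{j,\alpha,k}\in H_j$ have compact support and do not depend on $\Lambda$ or $\Omega$. In particular, $\ell_\alpha$ is bounded.

Now iterate (7.2). By the usual Volterra estimate, the remainders tend to zero locally uniformly. Since

$$\phi_{j,\alpha}(\cdot,\lambda)=\sum_{\nu\ge0}(\lambda_1V_1+\lambda_2V_2)^\nu\phi_{j,\alpha}(\cdot,0)$$

and $\Gamma_1,\Gamma_2$ commute, we obtain

$$(\Lambda u)(x_j)=\sum_\alpha\ell_\alpha\big(\phi_{j,\alpha}(x_j,\Gamma)u\big).\tag{7.4}$$

By (2.5), the map $u\mapsto\int u(\cdot,x_2)h(x_2)\,r_2dx_2$ is $1$-admissible for every compactly supported $h\in H_2$. By (7.3), its functionals are $u\mapsto\int(\Lambda_\alpha u)h\,r_2dx_2$, where

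$$\Lambda_\alpha u=\sum_{k=0}^2\int(\Gamma_ku)(x_1,\cdot)\,\kappa_{1,\alpha,k}(x_1)\,r_1dx_1.$$

Each $\Lambda_\alpha$ is $2$-admissible, by (2.5) for the second equation and the commutativity of $\Gamma_1,\Gamma_2$. Applying (7.4) twice, we find

$$u(x)=\sum_m\ell_m\big(\Phi_m(x,\Gamma)u\big)\quad\text{a.e.},\qquad u\in\mathcal H_\Omega.\tag{7.5}$$

Here the $\ell_m$ are bounded functionals on $\mathcal H_\Omega$, given by formulas independent of $\Omega$.

Write $\ell_m(u)=\langle u,e_m(\Omega)\rangle$ with $e_m(\Omega)\in\mathcal H_\Omega$. Independence of $\Omega$ gives the consistency relation. Finally, multiply (7.5) by $\bar f\delta$ and integrate. As $\Phi_m$ is real for real $\lambda$, this yields (7.1). ∎

We can now prove the principal result.

**Theorem 7.2.** *Assume Hypothesis 2.1. Then (1.1) has an orthogonal spectral measure $\rho$. That is, (2.2) extends to a unitary operator*

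$$\mathcal F:L^2(I_1\times I_2;\delta\,dx)\to L^2(\mathbb R^2;d\rho).$$

*For compactly supported $F\in L^2(\mathbb R^2;d\rho)$,*

$$(\mathcal F^{-1}F)(x)=\sum_{m,l=1}^n\int_{\mathbb R^2}F_m(\lambda)\Phi_l(x,\lambda)\,d\rho_{m,l}(\lambda).\tag{7.6}$$

*The operators $\mathcal F^{-1}\lambda_k\mathcal F$, $k=1,2$, are commuting self-adjoint extensions of $\Gamma_k^0$. If both intervals contain their left endpoints, then $\rho$ is a scalar measure.*

*Proof.* Take a realization from Theorem 6.2 and set

$$\rho_{m,l}(\Omega)=\langle e_m(\Omega),e_l(\Omega)\rangle.$$

By the consistency relation in Lemma 7.1, this is a nonnegative matrix measure. For a bounded Borel function $F:\mathbb R^2\to\mathbb C^n$ vanishing outside a bounded Borel set $\Omega$, put

$$\mathcal UF=\sum_mF_m(\Gamma)e_m(\Omega).$$

This does not depend on the choice of $\Omega$, and

$$\|\mathcal UF\|_{\mathcal H}^2=\sum_{m,l}\int F_m\overline{F_l}\,d\rho_{m,l}.$$

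Thus $\mathcal U$ extends to an isometry from $L^2(\mathbb R^2;d\rho)$ into $\mathcal H$. It intertwines multiplication by $\chi_\Omega$ with $E(\Omega)$.

By (7.1), $\mathcal U(\chi_\Omega\hat f)=E(\Omega)f$. Letting $\Omega$ increase to $\mathbb R^2$ shows that $\hat f\in L^2(\mathbb R^2;d\rho)$ and $\mathcal U\hat f=f$. Hence $\mathcal U$ is unitary, $\mathcal F=\mathcal U^{-1}$, and $\mathcal F^{-1}\lambda_k\mathcal F=\Gamma_k$. These operators extend $\Gamma_k^0$ by Lemma 2.5. Formula (7.6) follows from $\mathcal F^{-1}=\mathcal F^*$ and Fubini's theorem. ∎

## 8. Liouville Surfaces and an Example

Let $I_1,I_2$ be open, and let $\gamma_j,q_j$ be real continuous functions on $I_j$ with $\gamma_1(x_1)+\gamma_2(x_2)>0$. Consider the Liouville metric $(\gamma_1+\gamma_2)(dx_1^2+dx_2^2)$. A separable Schrödinger operator for this metric and its quadratic integral are given on $C_0^\infty(I_1\times I_2)$ by

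$$\mathsf H=\frac{-\partial_1^2-\partial_2^2+q_1+q_2}{\gamma_1+\gamma_2},\qquad\mathsf K=\frac{\gamma_2(-\partial_1^2+q_1)-\gamma_1(-\partial_2^2+q_2)}{\gamma_1+\gamma_2}.$$

**Corollary 8.1.** *The operators $\mathsf H$ and $\mathsf K$ have commuting self-adjoint extensions in $L^2(I_1\times I_2;(\gamma_1+\gamma_2)dx)$. In particular, if both are essentially self-adjoint, then their closures commute.*

*Proof.* Apply Theorem 7.2 to

$$-y''+q_1y=(\lambda_1+\lambda_2\gamma_1)y,\qquad-y''+q_2y=(-\lambda_1+\lambda_2\gamma_2)y.$$

On $C_0^\infty(I_1)\odot C_0^\infty(I_2)$ one has $\Gamma_1^0=\mathsf K$ and $\Gamma_2^0=\mathsf H$. This space is dense in $C_0^\infty(I_1\times I_2)$ in the graph norms of both operators. ∎

The following example shows that the limit-point property of the two equations does not remove the extension problem.

**Example 8.2.** On $I_1=I_2=[0,\infty)$, with Dirichlet conditions at $0$, consider

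$$-y''=(\lambda_1+\lambda_2e^{-x_1})y,\qquad-y''-y=(-\lambda_1+\lambda_2e^{-x_2})y.$$

Here $\delta=e^{-x_1}+e^{-x_2}$, so Hypothesis 2.1 holds while (1.4) fails. Both equations are in the limit-point case at infinity, in $H_j$ and for every real $\lambda$. Nevertheless,

$$\Gamma_2^0=\delta^{-1}(-\Delta-1)$$

has infinite deficiency indices.

To see this, fix $z\in\mathbb C$, let $\chi\in C_0^\infty((0,1))$, and put

$$u(x)=\int_0^1\chi(t)\,\phi_{1,1}(x_1,(t,z))\,\phi_{2,1}(x_2,(t,z))\,dt.$$

Then $u$ vanishes on the boundary and $(-\Delta-1)u=z\delta u$. With $k_1=t^{1/2}$ and $k_2=(1-t)^{1/2}$, variation of constants gives

$$\phi_{j,1}(x_j,(t,z))=c_{j,+}(t)e^{ik_jx_j}+c_{j,-}(t)e^{-ik_jx_j}+O(e^{-x_j}),$$

with bounded coefficients and uniformly for $t\in\operatorname{supp}\chi$. By Plancherel's theorem, $\int|u|^2dx_2$ is bounded in $x_1$, and $\int|u|^2dx_1$ is bounded in $x_2$. Hence $u\in\mathcal H$, and so $u\in\ker((\Gamma_2^0)^*-z)$.

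If $u=0$, differentiation at $x_2=0$ gives $\int\chi(t)\phi_{1,1}(x_1,(t,z))\,dt=0$ for all $x_1$. Apply $(-\partial_1^2-ze^{-x_1})^\nu$ and differentiate at $x_1=0$. This shows that all moments of $\chi$ vanish. Thus $\chi\mapsto u$ is injective, and the kernel is infinite-dimensional.

**Remark 8.3.** Theorem 7.2 asserts existence; we make no claim about uniqueness of $\rho$. The normal form in Lemma 2.6 and the splitting in Theorem 5.3 are specific to two parameters, and systems with more parameters are not treated here.
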